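\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\codim}{codim}
\newcommand{\aW}{\widetilde{W}}
\newcommand{\aD}{\widetilde{D}}
\newcommand{\aDelta}{\widetilde{\Delta}}
\newcommand{\aSigma}{\widetilde{\Sigma}}
\newcommand{\sSigma}{\overline{\Sigma}}
\newcommand{\aSol}{\widetilde{\Sol}}
\newcommand{\sSol}{\overline{\Sol}}
\newcommand{\asigma}{\widetilde{\sigma}}
\newcommand{\ssigma}{\overline{\sigma}}
\newcommand{\ax}{\widetilde{x}}
\newcommand{\sx}{\overline{x}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\title[The modules of affine descent classes]{A short proof of the theorem on modules of affine descent classes}
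\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Aguiar and Petersen describes Solomon's descent ring of a Weyl group, and two modules over it, by means of the faces of the finite Coxeter complex, the affine Coxeter complex, and the Steinberg torus. We give a short, self-contained proof that handles the three complexes at once, using a sign rule and one formula for coefficients. The formula also shows that the statement needs two corrections. The generators of the affine module must be redefined, and the map from the invariant faces of the torus has a kernel of rank one, which splits off.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $W$ be the Weyl group of an irreducible crystallographic root system $\Phi$. The sums over \emph{descent classes} span a subring $\Sol(\Phi)$ of $\Z W$~\cite{Sol}. Recording also the sign of the image of the lowest root gives the \emph{affine descent classes} of Cellini~\cite{Cel}, whose sums span a larger group $\sSol(\Phi)$. The main theorem of Aguiar and Petersen~\cite[Theorem~10]{AP} says that $\sSol(\Phi)$, and a companion $\aSol(\Phi)$ in the group ring of the affine Weyl group, are left modules over $\Sol(\Phi)$. It further compares these three objects, through a map $\Psi$, with the $W$-invariant combinations of faces of the Coxeter complex $\Sigma$, the Steinberg torus $\sSigma$, and the affine Coxeter complex $\aSigma$.

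The part concerning $\Sigma$ goes back to Tits~\cite{Tit}, Bidigare~\cite{Bid} and Brown~\cite[Section~9.6]{Bro}. The module structure on $\sSol(\Phi)$ is a case of a theorem of Moszkowski~\cite{Mos}; for a related result in type $A$, see Adin, Gessel, Reiner and Roichman~\cite{AGRR}. Solomon's theorem also has elementary proofs based on the connectedness of descent classes~\cite{Atk,Bia,BH}, which do not involve products of faces. The only earlier argument for the whole theorem that we know is that of~\cite{AP}. It constructs the action of $\Sigma$ from faces at infinity and the cone over an arrangement, matches faces with descent sets in three separate statements, and transports products through three spaces of equivariant homomorphisms.

Our proof does without these constructions. It rests on three observations.
\begin{enumerate}
\item The product of two faces is the face containing $\lambda+\epsilon\gamma$, and its properties can be read from this expression.
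\item The complex $\Sigma$ is the part of $\aSigma$ around the origin and $\sSigma$ is a quotient of $\aSigma$, so one argument covers all three.
\item The inequalities defining the fundamental alcove give the coefficients of $\Psi$ directly. This determines both the image and the kernel.
\end{enumerate}
The action and the map $\Psi$ are those of~\cite{AP}. The one-line proof that $\Psi$ reverses products is Brown's argument, which~\cite{AP} also follows, with the spaces of homomorphisms removed. The link between faces of the torus and affine descents is due to Dilks, Petersen and Stembridge~\cite{DPS}.

The statement in~\cite{AP} cannot be proved verbatim, because it is false in two places. (We refer throughout to the arXiv version.) First, the formula given there for the generators of $\aSol(\Phi)$ does not produce the images of the orbit sums under $\Psi$, and its span need not be a module. We use the formula that does produce them. Second, $\Psi$ is said to be injective on the invariant faces of the torus, but it annihilates the alternating sum of all faces. We show that this sum spans the kernel, and that $\Psi$ becomes an isomorphism once the origin is removed from the torus. Theorem~\ref{thm:main} contains every other assertion of the original, for every $\Phi$ and over $\Z$.

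Section~\ref{sec:faces} sets up faces and their products. Section~\ref{sec:modules} proves the theorem. Section~\ref{sec:examples}, on which the proof does not depend, gives counterexamples to the uncorrected statement and a direct count of the structure constants of $\sSol(\Phi)$.

\section{Root systems, faces, and their products}\label{sec:faces}

We recall the textbook facts that we need and define the action of $\Sigma$ on the other two complexes.

\subsection{Chambers and alcoves}\label{ss:alcoves}

Let $\Phi$ span the Euclidean space $V$. Let $\Delta$ be a set of simple roots, $\alpha_0$ the lowest root, and $\aDelta:=\Delta\cup\{\alpha_0\}$. Let $Q$ be the coroot lattice. The affine Weyl group $\aW=Q\rtimes W$ acts on $V$ by $(\mu,w)\cdot\lambda=\mu+w\lambda$. We write $t_\mu:=(\mu,1)$, and $\bar g:=w$ for the linear part of $g=(\mu,w)$.

An \emph{affine root} of \emph{direction} $\beta\in\Phi$ is a function $\lambda\mapsto\br{\lambda,\beta}+k$ with $k\in\Z$. Grouping the points of $V$ by the signs ($+$, $0$ or $-$) of all affine roots gives the set $\aSigma$ of \emph{affine faces}. Using only those with $k=0$ gives the set of faces $\Sigma$. The open faces are called \emph{alcoves} and \emph{chambers}, respectively. Put
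\[
f_\alpha(\lambda):=\br{\lambda,\alpha}\quad(\alpha\in\Delta),\qquad f_{\alpha_0}(\lambda):=\br{\lambda,\alpha_0}+1 .
\]
For $I\subsetneq\aDelta$, let $A_I$ be the set where $f_\alpha=0$ for $\alpha\in I$ and $f_\alpha>0$ for $\alpha\in\aDelta\setminus I$. For $I\subseteq\Delta$, define $C_I$ in the same way with $\Delta$ in place of $\aDelta$. Then $A:=A_\emptyset$ is the fundamental alcove and $C:=C_\emptyset$ is the fundamental chamber. The following facts are standard~\cite[Chapter~V, \S3; Chapter~VI, \S\S1--2]{Bou}.
\begin{itemize}
\item[(a)] The $A_I$ are faces, of codimension $\abs I$, and each $\aW$-orbit in $\aSigma$ contains exactly one of them. The same holds for the $C_I$ and the $W$-orbits in $\Sigma$.
\item[(b)] The reflections $r_\alpha$ in the hyperplanes $f_\alpha=0$ generate $\aW$, and the stabilizer of $A_I$ is $\aW_I:=\br{r_\alpha\mid\alpha\in I}$. The groups $\aW$ and $W$ act simply transitively on alcoves and on chambers, respectively.
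\item[(c)] Up to a scalar, the only linear relation on $\aDelta$ is $\sum m_\alpha\alpha=0$, where every $m_\alpha>0$.
\end{itemize}

\subsection{The product}\label{ss:product}

Let $F$ be a face of $\aSigma$ or of $\Sigma$, let $G\in\Sigma$, and choose $\lambda\in F$ and $\gamma\in G$. An affine root $f$ of direction $\beta$ satisfies
\[
f(\lambda+\epsilon\gamma)=f(\lambda)+\epsilon\br{\gamma,\beta}.
\]
Since $\Phi$ is finite, the nonzero values $f(\lambda)$ are bounded away from $0$. So for all small $\epsilon>0$ the point $\lambda+\epsilon\gamma$ lies in one face $FG$, of the same complex as $F$. It does not depend on $\lambda$ and $\gamma$, being determined by the \emph{sign rule}:
\begin{quote}
the sign of $f$ on $FG$ is its sign on $F$ if that is nonzero, and otherwise it is the sign of $\br{\,\cdot\,,\beta}$ on $G$.
\end{quote}
This is the Tits product when $F\in\Sigma$, and the action of~\cite{AP} when $F\in\aSigma$. We have $(FG)H=F(GH)$, since each side takes the first nonzero sign among three. Thus $\Sigma$ is a monoid with unit $C_\Delta=\{0\}$, acting on $\aSigma$ from the right. From $g\cdot(\lambda+\epsilon\gamma)=g\cdot\lambda+\epsilon\,\bar g\gamma$ we get
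\begin{equation}\label{e:equiv}
g\cdot(FG)=(g\cdot F)(\bar g\cdot G),
\end{equation}
where $g\in\aW$ if $F\in\aSigma$, and $g\in W$ if $F\in\Sigma$.

No sign vanishes on a product with $C$. Hence, for $F\in\aSigma$ and $G\in\Sigma$, there are unique $w_F\in\aW$ and $w_G\in W$ with
\begin{equation}\label{e:wF}
FC=w_F\cdot A\qquad\text{and}\qquad GC=w_G\cdot C.
\end{equation}

\subsection{The torus and the star of the origin}\label{ss:torus}

The \emph{Steinberg torus} is the finite set $\sSigma:=\aSigma/Q$, on which $W=\aW/Q$ acts. By~\eqref{e:equiv}, translations commute with the right action, so this action passes to $\sSigma$. We write $A_I$ also for the image of $A_I$ in $\sSigma$. From now on,
\[
(X,\Gamma)\quad\text{denotes either}\quad(\aSigma,\aW)\quad\text{or}\quad(\sSigma,W).
\]
In both cases the $A_I$ represent the $\Gamma$-orbits, $\Gamma$ acts simply transitively on the alcoves of $X$, equation~\eqref{e:equiv} holds, and~\eqref{e:wF} defines $w_F\in\Gamma$ for $F\in X$.

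Let $o:=A_\Delta$ be the origin, viewed as a face of $\aSigma$. By the sign rule, the map $G\mapsto oG$ from $\Sigma$ to $\aSigma$ is injective and sends $C_I$ to $A_I$. It commutes with the left action of $W$ and the right action of $\Sigma$. Applying it to $GC=w_G\cdot C$ gives $w_{oG}=w_G$. Therefore $\Sigma$ will need no separate treatment.

\section{The descent ring and its modules}\label{sec:modules}

We compute the coefficients of $\Psi$, its effect on products, and its kernel. The theorem then follows by evaluating $\Psi$ on orbit sums.

\subsection{Descents}\label{ss:descents}

For $g\in\aW$ and $w\in W$, the \emph{affine descent set} and the \emph{descent set} are
\[
\aD(g):=\{\alpha\in\aDelta\mid\bar g\alpha<0\}\qquad\text{and}\qquad D(w):=\aD(w)\cap\Delta .
\]
Equivalently, $\aD(g)$ consists of the $\alpha\in\aDelta$ for which $\br{\,\cdot\,,\alpha}$ is negative on the chamber $\bar g^{-1}\cdot C$.

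\begin{lem}\label{lem:sets}
The sets $\aD(w)$, $w\in W$, are exactly the nonempty proper subsets of $\aDelta$.
\end{lem}

\begin{proof}
By (c), the map $\gamma\mapsto(\br{\gamma,\alpha})_{\alpha\in\aDelta}$ identifies $V$ with the hyperplane $\sum m_\alpha z_\alpha=0$ in $\R^{\aDelta}$. This hyperplane meets every open orthant except the two of constant sign. Since every nonempty open subset of $V$ meets a chamber, the sign patterns of $\aDelta$ on chambers are exactly the nonconstant ones.
\end{proof}

\subsection{The map $\Psi$}\label{ss:psi}

Let $\Z X$ be the group of finite sums $a=\sum a(F)\,F$ of faces of $X$. By~\eqref{e:equiv}, the invariants $(\Z\Sigma)^W$ form a ring and $(\Z X)^W$ is a right module over it. Extending $F\mapsto w_F$ linearly gives maps $\Z X\to\Z\Gamma$ and $\Z\Sigma\to\Z W$, all denoted by $\Psi$. For $a\in\Z X$ and $b\in\Z\Sigma$ we have
\begin{equation}\label{e:psi}
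aC=\Psi(a)\cdot A,\qquad bC=\Psi(b)\cdot C,\qquad\Psi(ob)=\Psi(b).
\end{equation}

\begin{prp}\label{prp:coeff}
For $a\in\Z X$ and $g\in\Gamma$, the coefficient of $g$ in $\Psi(a)$ is
\[
\sum_{I\subseteq\aDelta\setminus\aD(g)}a(g\cdot A_I).
\]
\end{prp}

\begin{proof}
Let $F\in\aSigma$ and $g\in\aW$. By~\eqref{e:equiv}, $w_F=g$ if and only if $(g^{-1}\cdot F)(\bar g^{-1}\cdot C)=A$, that is, if and only if every $f_\alpha$ is positive on this product. By the sign rule, this says that on $g^{-1}\cdot F$ every $f_\alpha$ is nonnegative, and is positive when $\alpha\in\aD(g)$. So the faces with $w_F=g$ are the $g\cdot A_I$ with $I\cap\aD(g)=\emptyset$. Reducing modulo $Q$ gives the same description in $\sSigma$. In both cases these faces are distinct, as they lie in distinct $\Gamma$-orbits.
\end{proof}

\begin{prp}\label{prp:mult}
If $a\in(\Z X)^W$ and $b\in\Z\Sigma$, then $\Psi(ab)=\Psi(b)\Psi(a)$.
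\end{prp}

\begin{proof}
Since $a$ is invariant, \eqref{e:equiv} gives $a(u\cdot C)=u\cdot(aC)$ for all $u\in W$. Hence
\[
\Psi(ab)\cdot A=a(bC)=a\bigl(\Psi(b)\cdot C\bigr)=\Psi(b)\cdot(aC)=\Psi(b)\Psi(a)\cdot A,
\]
and $\Gamma$ acts freely on alcoves.
\end{proof}

Let $\chi:=\sum_{F\in\sSigma}(-1)^{\codim F}F$, an element of $(\Z\sSigma)^W$.

\begin{prp}\label{prp:kernel}
The kernel of $\Psi$ is $0$ on $(\Z\aSigma)^W$, and is $\Z\chi$ on $(\Z\sSigma)^W$.
\end{prp}

\begin{proof}
Let $a\in(\Z X)^W$, $g\in\Gamma$ and $w\in W$. By Proposition~\ref{prp:coeff} and invariance, the coefficient of $wg$ in $\Psi(a)$ is $\sum_{K\subseteq I}a(g\cdot A_K)$, where $I=\aDelta\setminus\aD(wg)$. As $w$ varies, $I$ runs over all nonempty proper subsets of $\aDelta$, by Lemma~\ref{lem:sets}. So $\Psi(a)=0$ if and only if these sums vanish for all $g$ and all such $I$. By induction on $\abs I$, this is equivalent to
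\[
a(g\cdot A_I)=(-1)^{\abs I}\,a(g\cdot A)\qquad\text{for all $g\in\Gamma$ and $I\subsetneq\aDelta$.}
\]
In particular $\Psi(\chi)=0$. Conversely, suppose these equations hold. Since $r_\alpha$ fixes $A_{\{\alpha\}}$, they give $a(gr_\alpha\cdot A)=a(g\cdot A)$. By (b), all alcoves then have the same coefficient $c$, and $a(F)=(-1)^{\codim F}c$ for every $F$. In $\sSigma$ this says $a=c\chi$. In $\aSigma$ it forces $c=0$, because $a$ is a finite sum.
\end{proof}

\subsection{Orbit sums and descent classes}\label{ss:main}

For $K\subseteq\Delta$, let $\sigma_K$ be the sum of the faces in the $W$-orbit of $C_{\Delta\setminus K}$. For $\emptyset\neq J\subseteq\aDelta$, write $J^c:=\aDelta\setminus J$. Let $\ssigma_J$ be the sum over the $W$-orbit of $A_{J^c}$ in $\sSigma$, and for $\mu\in Q$ let $\asigma_{J,\mu}$ be the sum over the $W$-orbit of $\mu+A_{J^c}$ in $\aSigma$. By (a) and $\aW=WQ$, these three families span the three groups of invariants. Put
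\begin{equation}\label{e:x}
x_K:=\sum_{\substack{w\in W\\ D(w)\subseteq K}}w,\qquad
\sx_J:=\sum_{\substack{w\in W\\ \aD(w)\subseteq J}}w,\qquad
\ax_{J,\mu}:=\sum_{\substack{g\in Wt_\mu\aW_{J^c}\\ \aD(g)\subseteq J}}g,
\end{equation}
and let $\Sol(\Phi)$, $\sSol(\Phi)$ and $\aSol(\Phi)$ be their respective spans over $\Z$. The first two definitions agree with~\cite{AP}. For the third, see Example~\ref{ex:affine}.

\begin{thm}\label{thm:main}
The group $\Sol(\Phi)$ is a subring of $\Z W$, and the following hold.
\begin{enumerate}
\item[(i)] $\aSol(\Phi)$ is a left $\Sol(\Phi)$-submodule of $\Z\aW$.
\item[(ii)] $\sSol(\Phi)$ is a left $\Sol(\Phi)$-submodule of $\Z W$.
\item[(iii)] The map $\Psi:(\Z\Sigma)^W\to\Sol(\Phi)$ is an anti-isomorphism of rings. Let $b\in(\Z\Sigma)^W$ act on the modules in \textup{(i)} and \textup{(ii)} from the right by $m\mapsto\Psi(b)m$. Then $\Psi$ induces isomorphisms of right $(\Z\Sigma)^W$-modules
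\[
(\Z\aSigma)^W\cong\aSol(\Phi)\qquad\text{and}\qquad(\Z\sSigma)^W/\Z\chi\cong\sSol(\Phi).
\]
Moreover, the elements of $(\Z\sSigma)^W$ in which the origin does not occur form a submodule that $\Psi$ maps isomorphically onto $\sSol(\Phi)$.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Proposition~\ref{prp:coeff} to $\ssigma_J$ or $\asigma_{J,\mu}$. Only $I=J^c$ can contribute. So the coefficient of $g$ is $1$ if $\aD(g)\subseteq J$ and $g\cdot A_{J^c}$ lies in the given $W$-orbit, and is $0$ otherwise. The condition on the orbit always holds in $\sSigma$, and in $\aSigma$ it means $g\in Wt_\mu\aW_{J^c}$, by (b). Thus
\[
\Psi(\ssigma_J)=\sx_J\qquad\text{and}\qquad\Psi(\asigma_{J,\mu})=\ax_{J,\mu}.
\]
For $J=K\cup\{\alpha_0\}$ and $\mu=0$, the double coset is $W$ and $\asigma_{J,0}=o\sigma_K$. So $\Psi(\sigma_K)=x_K$, by~\eqref{e:psi}. The images of the three groups of invariants are therefore $\sSol(\Phi)$, $\aSol(\Phi)$ and $\Sol(\Phi)$.

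The map $b\mapsto ob$ embeds $(\Z\Sigma)^W$ in $(\Z\aSigma)^W$ as a right module and preserves $\Psi$. Hence Proposition~\ref{prp:mult} gives $\Psi(ab)=\Psi(b)\Psi(a)$ for $b\in(\Z\Sigma)^W$ and $a$ in any of the three groups. As $\Psi(C_\Delta)=1$, this shows that $\Sol(\Phi)$ is a subring, that (i) and (ii) hold, and that the maps in (iii) respect the stated structures. Proposition~\ref{prp:kernel} gives their kernels.

Finally, an affine face $F$ lies in the closure of $FG$, so $FG$ is a point of $Q$ only if $F$ is. The invariants of the torus that omit the origin thus form a submodule. It is a complement of $\Z\chi$, since the origin has coefficient $\pm1$ in $\chi$.
\end{proof}

\section{Examples and structure constants}\label{sec:examples}

We show that both changes to the original statement are necessary, and then compute the products $x_K\sx_J$.

\subsection{The two corrections}\label{ss:corrections}

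\begin{ex}\label{ex:torus}
In type $A_1$, with $W=\{1,s\}$, the torus is a circle with two vertices and two edges. There are three orbit sums, and their images are
\[
\sx_{\{\alpha_0\}}=1,\qquad\sx_{\{\alpha_1\}}=s,\qquad\sx_{\{\alpha_0,\alpha_1\}}=1+s.
\]
So the $\sx_J$ are not linearly independent, contrary to what is used in~\cite[Section~3.3]{AP}. For any $\Phi$ of rank $n$, the groups $(\Z\sSigma)^W$ and $\sSol(\Phi)$ have ranks $2^{n+1}-1$ and $2^{n+1}-2$, so no map between them is an isomorphism. The relation $\Psi(\chi)=0$ expresses the fact that no affine descent set is all of $\aDelta$.
\end{ex}

\begin{ex}\label{ex:affine}
In~\cite{AP}, the element $\ax_{J,\mu}$ is written as $\sum_{\aD(w)\subseteq J}(\mu,w)=t_\mu\sx_J$. These elements span $M:=\bigoplus_\mu t_\mu\sSol(\Phi)$. Take $\mu\in Q$ with trivial stabilizer in $W$. Then $t_\mu=t_\mu\sx_{\{\alpha_0\}}$ lies in $M$, while
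\[
x_\Delta t_\mu=\sum_{w\in W}t_{w\mu}\,w
\]
lies in $M$ only if every $w\in W$ lies in $\sSol(\Phi)$. This fails in type $C_2$, where $\abs W=8$ and $\sSol(\Phi)$ has rank $6$. So $M$ is not a left $\Sol(\Phi)$-submodule in that case.

The formula in~\eqref{e:x} is the only one for which the identity $\Psi(\asigma_{J,\mu})=\ax_{J,\mu}$, asserted in~\cite{AP}, is true. If one prefers to repair the definition by using the elements $\sx_Jt_\mu$, then (i) holds for their span too, as an immediate consequence of (ii).
\end{ex}

\subsection{A direct count}\label{ss:count}

Part (ii) of the theorem can also be seen without multiplying faces, by a count in the spirit of the $P$-partition arguments of~\cite{Ges,Pet}.

\begin{rmk}\label{rmk:count}
Fix $K\subseteq\Delta$ and $\gamma\in C_{\Delta\setminus K}$. The map $u\mapsto u\gamma$ is a bijection from $\{u\in W\mid D(u)\subseteq K\}$ to the orbit $W\gamma$~\cite[Sections~1.10 and~1.12]{Hum}. For such $u$ and a root $\beta$, we have $u^{-1}\beta>0$ if and only if either $\br{u\gamma,\beta}>0$, or $\br{u\gamma,\beta}=0$ and $\beta>0$. Indeed, $\gamma$ is dominant, and $u$ preserves the signs of the roots orthogonal to $\gamma$, since they lie in the span of $\Delta\setminus K$.

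The coefficient of $w$ in $x_K\sx_J$ counts those $u$ with $u^{-1}w\alpha>0$ for all $\alpha\in J^c$. Putting $\nu=w^{-1}u\gamma$, we find that it equals
\[
\#\bigl\{\nu\in W\gamma\bigm|\br{\nu,\alpha}\geq0\text{ for all }\alpha\in J^c,\text{ strictly if }\alpha\in\aD(w)\bigr\}.
\]
This number depends only on $\aD(w)$. So $x_K\sx_J$ is a combination of sums over affine descent classes, and these lie in $\sSol(\Phi)$ by inclusion and exclusion.
\end{rmk}

\end{document}
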